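\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dom}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\dd}{\,{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Strong solutions for stochastic cross-diffusion systems]{Strong solutions for stochastic cross-diffusion systems: non-existence in general and global well-posedness for Maxwell--Stefan mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
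Volume-filling cross-diffusion systems with entropy structure and multiplicative noise are known to have global martingale solutions. It is shown that they need not have any probabilistically strong solution. The counterexample is a uniformly parabolic system on an interval, with smooth coefficients and an initial datum that is discontinuous at one point. Its solution is unique in law but, given the Wiener process, takes two values with probability one half each. In the opposite direction, regular data lead to global, pathwise unique, classical solutions in every space dimension, provided that the bounded ancient solutions of the deterministic system are constant. This condition is verified for all three-species Maxwell--Stefan systems and for an open set of systems with any number of species. The proofs combine a Tsirelson-type recursion across infinitely many scales, stochastic flows, and a blow-up argument.
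\end{abstract}

\maketitle

\section{Introduction}

The volume fractions of a multicomponent mixture typically satisfy a parabolic system with a full diffusion matrix, for which the dissipation of an entropy is the only evident global estimate. Dhariwal, Huber, J\"ungel, Kuehn, and Neam\c tu \cite{DHJKN} carried the boundedness-by-entropy method \cite{Jue15} over to such systems with multiplicative noise and obtained global martingale solutions. These solutions come from a compactness argument and live on a new probability space. This leaves open whether they are unique and whether they are functions of the driving noise.

We answer this question in both directions. Under the assumptions of \cite{DHJKN}, there may be no probabilistically strong solution at all. For the main example of that paper, the three-species Maxwell--Stefan system, and for regular data, the martingale solution is unique, strong, and classical for all times.

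\subsection{Model equations}

We consider the system
\begin{equation}\label{1.eq}
 {\rm d}u-\diver(A(u)\na u)\dd t=f(u)\dd t+\sum_{l\ge1}\sigma_l(x,u)\circ{\rm d}W_l\quad\mbox{in }\dom,\ t>0,
\end{equation}
for $u=(u_1,\ldots,u_n)$, with the boundary and initial conditions
\begin{equation}\label{1.bic}
 A(u)\na u\cdot\nu=0\quad\mbox{on }\pa\dom,\qquad u(0)=u^0 .
\end{equation}
The $W_l$ are independent real Wiener processes, and $u_{n+1}=1-\sum_{i=1}^nu_i$ is the fraction of the solvent. The setting of \cite{DHJKN} corresponds to finitely many $\sigma_l$ that do not depend on $x$.

In the Maxwell--Stefan model, $A(u)$ is the inverse of the matrix $M(u)$ defined by
\begin{equation}\label{1.ms}
 (M(u)J)_i=\sum_{j\ne i}\kappa_{ij}(u_jJ_i-u_iJ_j),\quad i=1,\ldots,n+1,\qquad\sum_{i=1}^{n+1}J_i=0,
\end{equation}
where $\kappa_{ij}=\kappa_{ji}>0$ are friction coefficients.

For scalar quasilinear SPDEs, pathwise uniqueness follows from an $L^1$ contraction; see, e.g., \cite{HoZh17}. For strongly coupled systems, one has either unique local solutions \cite{AgVe22,KuNe20} or global martingale solutions \cite{BiJu22,BHJ22,DHJKN,DJZ19}. To our knowledge, this gap has not been closed for a fully coupled Maxwell--Stefan system, and no cross-diffusion system without strong solutions was known.

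The deterministic theory is more advanced. Weak Maxwell--Stefan solutions exist globally \cite{JuSt13}, are partially regular \cite{BRZ22}, and satisfy a weak--strong uniqueness principle \cite{GHJ26}. Recently, Bothe obtained global strong solutions for frictions $\kappa_{ij}=g_i+g_j$ with $g_i>0$ \cite{Bot26a} and for all three-species systems without reactions \cite{Bot26b}. His proofs use the roots of a polynomial attached to $u$. In \cite{Bot26b}, these roots are confined to an invariant rectangle away from the boundary of the state space, a property that noise destroys.

Stochastic ordinary differential equations without strong solutions go back to Tanaka and Tsirelson \cite{Tsi75}. Their coefficients are discontinuous or depend on the past. In our example, the coefficients are smooth and local.

\subsection{Notation and stochastic framework}

Let $\DD=\{u\in\R^n:u_1,\ldots,u_{n+1}>0\}$. The $i$th \emph{face} is $\overline\DD\cap\{u_i=0\}$, where $i=1,\ldots,n+1$. For vectors $z\in\R^n$ such as $\pa_ju$, $A(u)z$, $f$, or $\sigma_l$, we set $z_{n+1}=-\sum_{i=1}^nz_i$. The Boltzmann entropy $h_B(u)=\sum_{i=1}^{n+1}(u_i(\log u_i-1)+1)$ then satisfies
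$$
 z\cdot h_B''(u)z'=\sum_{i=1}^{n+1}\frac{z_iz_i'}{u_i}.
$$
A matrix is \emph{normally elliptic} if its eigenvalues have positive real parts. For $\zeta=(t,x)$, we write $Q_r(\zeta)=(t-r^2,t)\times B_r(x)$ and $Q_r=Q_r(0)$. The It\^o drift is $\widetilde f=f+\frac12\sum_l(D_u\sigma_l)\sigma_l$.

\begin{definition}
A \emph{martingale solution} on $[0,T]$ consists of a stochastic basis with filtration $(\mathcal F_t)$, independent $(\mathcal F_t)$-Wiener processes $W=(W_l)$, and a progressively measurable process $u$ with values in $\overline\DD$. Its paths are weakly continuous in $L^2(\dom)$ and belong to $L^2(0,T;H^1(\dom))$, and for all $\phi\in H^1(\dom;\R^n)$,
$$
 \langle u(t),\phi\rangle=\langle u^0,\phi\rangle+\int_0^t\big(\langle\widetilde f,\phi\rangle-\langle A(u)\na u,\na\phi\rangle\big)\dd s+\sum_l\int_0^t\langle\sigma_l,\phi\rangle\dd W_l .
$$
The solution is \emph{strong} if it is adapted to the completed filtration of $W$.
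\end{definition}

An \emph{ancient solution} is a weak solution $u:(-\infty,0)\times\R^d\to\overline\DD$ to $\pa_tu=\diver(A(u)\na u)$ such that $\na u\in L^2(Q_r)$ for all $r>0$.

\subsection{Assumptions and main results}

We use the following hypotheses.

\begin{itemize}
\item[(H1)] Domain: $\dom\subset\R^d$ ($d\ge1$) is a bounded domain with smooth boundary.
\item[(H2)] Diffusion matrix: $A$ is smooth near $\overline\DD$, and there is $c_0>0$ such that
$$
 z\cdot h_B''(u)A(u)z\ge c_0\,z\cdot h_B''(u)z\quad\mbox{for }u\in\DD,\ z\in\R^n.
$$
\item[(H3)] Noise and reactions: $f$ and $\sigma_l$ are smooth and vanish for $|u|\ge2$, and $\sum_l\|\sigma_l\|^2_{C^m(\overline\dom\times\R^n)}<\infty$ for every $m$. The normal derivative of $\sigma_l(\cdot,u)$ vanishes on $\pa\dom$. On the $i$th face, $(\sigma_l)_i=0$ and $f_i\ge0$.
\item[(L)] Liouville property: Every ancient solution is constant.
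\end{itemize}

\begin{theorem}[Non-existence of strong solutions]\label{thm.no}
Let $\dom=(0,1)$, $n=4$, $f=0$, and $\eps>0$. There exist a smooth matrix $A$ with $\sup|A-I|\le\eps$, two noise coefficients $\sigma_1,\sigma_2\in C_c^\infty(\DD;\R^4)$, and a deterministic datum $u^0\in C^\infty((0,1])$ with values in a compact subset of $\DD$ such that the following holds for every $T>0$.
\begin{itemize}
\item[(i)] Assumptions (A1)--(A7) of \cite{DHJKN} as well as (H1)--(H3) and (L) are satisfied.
\item[(ii)] There is a martingale solution on $[0,T]$, and the joint law of $(u,W)$ is unique.
\item[(iii)] The conditional law of $u$ given $W$ is almost surely the uniform distribution on two distinct paths.
\end{itemize}
In particular, \eqref{1.eq}--\eqref{1.bic} has no strong solution on any time interval $[0,T]$.
\end{theorem}

Thus the existence theorem of \cite{DHJKN} cannot be upgraded. Moreover, no approximation computed from $W$ alone, be it of Galerkin, Wong--Zakai, or numerical type, converges in probability to a martingale solution of this problem. The situation is different for regular data.

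\begin{theorem}[Global well-posedness]\label{thm.ex}
Let (H1)--(H3) and (L) hold. Let $u^0\in C^{2+\alpha}(\overline\dom;\overline\DD)$ with $0<\alpha<1$ and $\pa_\nu u^0=0$ on $\pa\dom$. Then \eqref{1.eq}--\eqref{1.bic} has a global strong solution with values in $\overline\DD$ and paths in $C([0,\infty);C^2(\overline\dom))$. Every martingale solution with datum $u^0$ coincides almost surely with the strong solution driven by its Wiener process.
\end{theorem}

\begin{theorem}[Maxwell--Stefan systems]\label{thm.ms}
Let $n,d\ge1$. The matrix $A=M^{-1}$ satisfies (H2) for all positive frictions. It satisfies (L) for an open set of frictions that contains all positive frictions of the form $\kappa_{ij}=g_i+g_j$ with $g_i\in\R$. For three species, this set consists of all positive frictions.
\end{theorem}

\begin{remark}[Discussion of the assumptions]\rm
The support condition in (H3) is achieved by a cutoff outside $\overline\DD$. The noise $u_ju_{n+1}\circ{\rm d}W_j$ in the $j$th equation, used in \cite{DHJKN}, is admissible. So is its infinite-dimensional version, in which $W_j$ is replaced by a series in the Neumann eigenfunctions with rapidly decaying coefficients. Hence Theorems \ref{thm.ex} and \ref{thm.ms} settle the Maxwell--Stefan example of \cite{DHJKN} for regular data, in every dimension. Condition (L) involves neither the noise nor the reactions. By Theorem \ref{thm.no}, measurable data cannot be admitted in Theorem \ref{thm.ex}.
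\qed
\end{remark}

\begin{remark}[Limitations]\rm
The system in Theorem \ref{thm.no} is designed for the purpose and is not a physical model. We do not know whether strong solutions can fail to exist for smooth data when (L) is violated. Theorem \ref{thm.ms} does not cover all frictions for four or more species. The biofilm model of \cite{DHJKN} degenerates on one face and is excluded by (H2).
\qed
\end{remark}

\subsection{Key ideas}

The first three steps prove Theorem \ref{thm.no}, and the last two steps prove Theorems \ref{thm.ex} and \ref{thm.ms}.

\emph{Step 1: Switching by the initial datum.} Two components solve the heat equation. Their datum consists of bumps at the scales $\ell_k=\Lambda^{-k}$. The $k$th bump switches on a cross-diffusion flux or the noise in a space-time window of size $\ell_k^2\times\ell_k$.

\emph{Step 2: Transport of a sign to larger scales.} The other two components carry a sign $\epsilon_j$. In one window, the noise deposits a tiny mass whose sign is $\epsilon_j\xi_j$, where $\xi_j$ is the sign of a Wiener integral. A chain of flux windows amplifies this mass until it becomes the next sign $\epsilon_{j-1}$. A second Wiener process prevents adapted solutions from carrying no sign.

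\emph{Step 3: Tsirelson's argument.} Every martingale solution obeys $\epsilon_{j-1}=\epsilon_j\xi_j$ for all large $j$, that is, along a sequence of times decreasing to zero. This is Tsirelson's equation in discrete time \cite{Yor92}. It forces the solution to contain a random sign that is independent of $W$.

\emph{Step 4: Blow-up.} The transformation of Doss and Sussmann \cite{Dos77,Sus78} turns \eqref{1.eq} into a random parabolic system. The noise disappears when we zoom into a singularity, and a non-constant ancient solution remains. This contradicts (L).

\emph{Step 5: Liouville theorem.} The values of Bothe's polynomial satisfy scalar equations; in other words, the system has many invariant hyperplanes, as in Temple's class of conservation laws \cite{Tem83}. We touch the range of an ancient solution with one of them and argue by induction on the dimension.

Steps 1 and 2 are inspired by Tao's circuits \cite{Tao16}, by the inverse cascade from critical data of Coiculescu and Palasek \cite{CoPa25}, and by the multi-scale models of spontaneous stochasticity of Mailybaev and Raibekas \cite{MaRa23}.

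Theorems \ref{thm.no}, \ref{thm.ex}, and \ref{thm.ms} are proved in Sections \ref{sec.no}, \ref{sec.ex}, and \ref{sec.ms}, respectively. The classical results that we use are stated in Appendix \ref{sec.tech}.

\section{Non-existence analysis}\label{sec.no}

In this section, $\Lambda$ is a large parameter and $\ell_k=\Lambda^{-k}$. The constants $c,C>0$ do not depend on $\Lambda$, on $k$, or on the solution. We increase $\Lambda$ finitely many times without comment. The Neumann heat kernel of $(0,1)$ is
$$
 G(t,x,y)=\sum_{m\in\mathbb Z}\big(\Gamma_t(x-y+2m)+\Gamma_t(x+y+2m)\big),\qquad\Gamma_t(x)=\frac{e^{-x^2/(4t)}}{\sqrt{4\pi t}}.
$$

\subsection{The initial datum}

Fix $\beta_1\in C_c^\infty(3,4)$ and $\beta_2\in C_c^\infty(1,2)$ with values in $[0,1]$ and maximum one. Let $B_i$ solve the heat equation on the half-line with Neumann condition and datum $\beta_i$. The value $B_1(t,x)$ is at most the probability that $|x+\sqrt{2t}X|\in(3,4)$ for a standard normal variable $X$. Hence $B_1\ge0.8$ forces $t\le1/2$ and $3\le x\le4$.

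Choose $\zeta_*=(t_*,x_*)$ with $t_*>0$ and $B_1(\zeta_*)>0.95$, and set $p=B_2(\zeta_*)>0$. Since $B_2\to0$ uniformly on $[3,4]$ as $t\to0$, there is $t_1>0$ such that
$$
 \{B_1\ge0.8,\ B_2\ge p/4\}\subset\WW:=[t_1,1]\times[3,4].
$$
On $\WW$, we have $\pa_xB_2\le-c$. The $k$th \emph{window} is $\WW_k=\{(\ell_k^2t,\ell_kx):(t,x)\in\WW\}$. Its time interval is $I_k=[t_1\ell_k^2,\ell_k^2]$. These intervals are disjoint, and larger $k$ means earlier time.

Let $\chi\in C_c^\infty((0.9,2)\times(p/2,2))$ take values in $[0,1]$ and equal one near $(B_1,B_2)(\zeta_*)$. We call $k$ a \emph{seed step} if $k=8^j$ and an \emph{amplifying step} if $8^j<k<2\cdot8^j$ for some $j\ge1$. To each of the three types of steps we assign a pair of signs and a switch:
$$
 \begin{array}{lll}
 \mbox{odd amplifying:}&e_k=(1,1),&\chi_{\rm o}(b)=\chi(b_1,b_2),\\
 \mbox{even amplifying:}&e_k=(1,-1),&\chi_{\rm e}(b)=\chi(b_1,-b_2),\\
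 \mbox{seed:}&e_k=(-1,1),&\chi_{\rm s}(b)=\chi(-b_1,b_2).
 \end{array}
$$
For all other $k$, we set $e_k=0$. Let $b=(b_1,b_2)$ solve the Neumann heat equation on $(0,1)$ with datum
$$
 b_i^0(x)=\sum_ke_{k,i}\,\beta_i(x/\ell_k).
$$
This datum is smooth on $(0,1]$ and satisfies $|b_i^0|\le1$.

\begin{lemma}\label{lem.win}
Each of the functions $\chi_{\rm o}(b)$, $\chi_{\rm e}(b)$, $\chi_{\rm s}(b)$ vanishes outside the windows of its type. In such a window $\WW_k$, it equals one on the rescaled copy of a fixed rectangle around $\zeta_*$, and $c\le-e_{k,2}\,\ell_k\pa_xb_2\le C$ holds on $\WW_k$.
\end{lemma}

\begin{proof}
For $y\le1/2$, the sum of the terms with $m\ne0$ in $G$ is bounded together with its $x$-derivative, uniformly in $t$. Therefore,
$$
 b_i(t,x)=\sum_ke_{k,i}B_i(t/\ell_k^2,x/\ell_k)+O(\Lambda^{-1}),
$$
and this identity can be differentiated in $x$. With $R=\sqrt t+x$, we have $|B_i|\le C\min\{R,R^{-1}\}$ and $|\pa_xB_i|\le C\min\{1,R^{-2}\}$.

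Given $(t,x)$, let $\ell_k$ be closest to $R$ on the logarithmic scale. All other terms of the sum add up to $O(\Lambda^{-1/2})$. If a switch does not vanish at $(t,x)$, then $k$ has the type of this switch, and $B_1\ge0.8$ and $B_2\ge p/4$ at the rescaled point. Thus $(t,x)\in\WW_k$. The second claim follows from the same approximation. Finally, on $\WW_k$, the other terms contribute $O(\Lambda^{-1}\ell_k^{-1})$ to $\pa_xb_2$.
\end{proof}

Set $\mu=(\chi_{\rm o}(b)+\chi_{\rm e}(b))|\pa_xb_2|$. Then $\mu\le Ct^{-1/2}$. Since $\int_0^1|\pa_yG(t,x,y)|\dd y\le Ct^{-1/2}$, there is a constant $C_0$ such that
\begin{equation}\label{2.C0}
 \int_0^t\int_0^1|\pa_yG(t-t',x,y)|\,\mu(t',y)\dd y\dd t'\le C_0\quad\mbox{for all }t,x.
\end{equation}

\subsection{The coefficients}

Let $\varphi:\R\to[-1,1]$ be smooth and odd with $\varphi(r)\ge\min\{r,1\}$ for $r\ge0$. Let $\psi\in C_c^\infty(\R^2;[0,1])$ equal one on $[-C_0-2,C_0+2]^2$. Define the row vector
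$$
 \Sigma(r)=(\gamma,1-\gamma^2),\qquad\gamma=\varphi(\Lambda^{7/2}r).
$$
With $W=(W_1,W_2)$, our system is
\begin{equation}\label{2.sys}
 \begin{aligned}
 \pa_tb&=\pa_x^2b,\\
 {\rm d}w_1&=\pa_x\big(\pa_xw_1-\psi(w)\chi_{\rm e}(b)\varphi(\Lambda^{20}w_2)\pa_xb_2\big)\dd t+\psi(w)\chi_{\rm s}(b)\Sigma(w_2)\circ{\rm d}W,\\
 \pa_tw_2&=\pa_x\big(\pa_xw_2+\psi(w)\chi_{\rm o}(b)\varphi(\Lambda^{20}w_1)\pa_xb_2\big),
 \end{aligned}
\end{equation}
with no-flux conditions, $b(0)=b^0$, and $w(0)=0$. For small $\varrho>0$, we set
$$
 u=\tfrac15(1,1,1,1)+(\varrho b_1,\varrho b_2,\varrho^2w_1,\varrho^2w_2).
$$
Then \eqref{2.sys} takes the form \eqref{1.eq}. The matrix $A-I$ has only the entries $(3,2)$ and $(4,2)$, and they are bounded by $\varrho$. Both $A-I$ and the noise coefficients are smooth and supported in an $O(\varrho)$-neighborhood of the barycenter of $\DD$.

\begin{proof}[Proof of Theorem \ref{thm.no} (i) and of existence]
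For small $\varrho$, (H2) holds with $c_0=1/2$, and (H3) is clear. For an ancient solution, $b$ is a bounded ancient solution to the heat equation and hence constant. Then the same is true of $w$, which proves (L).

Assumptions (A1)--(A4) of \cite{DHJKN} require a Lipschitz domain, a datum with values in $\DD$, and Lipschitz coefficients. The coercivity condition (A5) follows from (H2), with $h=h_B$ and $m=1/2$. Assumption (A6) asks for bounds on certain products of the noise coefficients with $h_B'$ and $h_B''$; they hold because of the compact support. Assumption (A7) asks for the coercivity with $h_B''$ evaluated at $(u+\delta/n)/(1+\delta)$. It holds with a vanishing error term, for the same reason as (H2).

A martingale solution exists by \cite{DHJKN}, but there is also a direct argument. Set the three switches to zero for $t<1/m$. The system for $w$ is then semilinear with Lipschitz coefficients and has a unique strong solution. If $\psi$ is supported in $(-R,R)^2$, It\^o's formula for $\int(|w_i|-R)_+^4\dd x$ shows that $|w_i|\le R$, so $u$ stays in $\DD$. The extra fluxes are bounded by $|\pa_xb_2|\in L^2((0,T)\times(0,1))$. Hence the energy estimate is uniform in $m$, and the compactness method of \cite{FlGa95} yields a martingale solution as $m\to\infty$.
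\end{proof}

\subsection{Estimates for an arbitrary martingale solution}

Fix a martingale solution on $[0,T]$, and consider only steps $k$ with $\ell_k^2\le T$. Its first two components are given by the deterministic function $b$. The component \emph{read} at step $k$ is $r_k=w_1$ for odd $k$ and $r_k=w_2$ for even $k$. For an amplifying step $k$, set
$$
 F_k(t,x)=\int_{\WW_k\cap\{t'<t\}}\pa_yG(t-t',x,y)\,\big(\mu\,\psi(w)\varphi(\Lambda^{20}r_k)\big)(t',y)\dd y\dd t'.
$$
Duhamel's formula and the sign of $\pa_xb_2$ from Lemma \ref{lem.win} give
\begin{equation}\label{2.mild}
 w_1=\sum_{k\ {\rm even}}F_k+Z,\qquad w_2=\sum_{k\ {\rm odd}}F_k.
\end{equation}
Here, $Z$ is the stochastic convolution plus the contribution of the It\^o correction. Both integrands are bounded, so $Z$ is continuous on $[0,T]\times[0,1]$, and $Z(0)=0$. Let $\tau>0$ be the first time at which $\|Z\|_{L^\infty}=1$, with $\tau=T$ if there is none.

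By \eqref{2.C0}, we have $|w_i|\le C_0+1$ up to time $\tau$. There, $\psi(w)=1$, and the It\^o correction vanishes, since it contains the factor $\pa\psi/\pa w_1$. Consequently, up to time $\tau$, $Z$ is the sum over the seed steps $s$ of
$$
 Z_s(t,x)=\int_0^t\int_0^1G(t-t',x,y)\,\big(\chi_s\Sigma(w_2)\big)(t',y)\dd y\dd W(t'),\qquad\chi_s:=\chi_{\rm s}(b)1_{\WW_s}.
$$

\begin{lemma}\label{lem.ker}
Let $k'>k\ge8$, and let $k'$ be amplifying. For $(t,x)\in\WW_k$ and $(t',y)\in\WW_{k'}$,
\begin{equation}\label{2.ker}
 \pa_yG(t-t',x,y)=y\big(\pa_tG(t,x,0)+O(\Lambda^{-1}\ell_k^{-3})\big),\qquad c\le\ell_k^3\,\pa_tG(t,x,0)\le C.
\end{equation}
In particular, this kernel is positive, and
\begin{equation}\label{2.resp}
 c\Lambda^{-3(k'-k)}\le\int_{\WW_{k'}}\pa_yG(t-t',x,y)\mu(t',y)\dd y\dd t'\le C\Lambda^{-3(k'-k)}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\pa_yG=0$ at $y=0$ and $\pa_y^2G=\pa_tG$, we have
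$$
 \pa_yG(t-t',x,y)=\int_0^y\pa_tG(t-t',x,y')\dd y'.
$$
We replace $(t',y')$ by $(0,0)$, using $t'\le\Lambda^{-2}\ell_k^2$, $y'\le4\Lambda^{-1}\ell_k$, and the standard derivative bounds for $G$ at times of order $\ell_k^2$. This gives the expansion. Next, $\pa_t\Gamma_t(r)>0$ for $r^2>2t$, and $(x+2m)^2\ge9t$ for all $m$. So all terms of $\pa_tG(t,x,0)$ are positive, and the term $m=0$ is comparable to $\ell_k^{-3}$. Finally, by Lemma \ref{lem.win}, $\int_{\WW_{k'}}y\mu$ is comparable to $\ell_{k'}^3$.
\end{proof}

For a seed step $s$, let $Y_s=Z_s(\ell_s^2,\cdot)$, and let $\eta_s=\int_0^1Y_s\dd y$ be the deposited mass.

\begin{lemma}\label{lem.seed}
Almost surely, for all sufficiently large seed steps $s$,
\begin{equation}\label{2.seed}
 |\eta_s|\ge\Lambda^{-s/16}\ell_s^2,\qquad\int_0^1\Big(1+\frac y{\ell_s}\Big)|Y_s(y)|\dd y\le\Lambda^{s/16}\ell_s^2.
\end{equation}
\end{lemma}

\begin{proof}
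The It\^o isometry gives $\E|Y_s(y)|^2\le C\ell_s^2\exp(-cy^2/\ell_s^2)$. By Markov's inequality, the second estimate fails with probability at most $C\Lambda^{-s/16}$.

For the first estimate, we write
$$
 \eta_s=\int_{I_s}a(t)\dd W(t),\qquad a(t)=\int_0^1\chi_s\Sigma(w_2)\dd y.
$$
During $I_s$, the function $w_2$ solves the heat equation. Thus $a$ is $\mathcal F_{t_1\ell_s^2}$-measurable, and conditionally on this $\sigma$-algebra, $\eta_s$ is Gaussian with variance $\int_{I_s}|a|^2\dd t$.

We need to exclude cancellations in $a$. By \eqref{2.mild} and \eqref{2.ker},
$$
 w_2(t,x)=q\,\pa_tG(t,x,0)+O(\Lambda^{-4})\quad\mbox{on }\WW_s,
$$
where the random number $q$ does not depend on $(t,x)$. If $q\ge0$, then $\gamma=\varphi(\Lambda^{7/2}w_2)\ge-1/4$ on $\WW_s$, and hence $\Sigma(w_2)\cdot(1,1)=\gamma+1-\gamma^2\ge1/2$. If $q<0$, the same holds with $(-1,1)$ in place of $(1,1)$. By Lemma \ref{lem.win}, the variance is at least $c\ell_s^4$. So the first estimate also fails with probability at most $C\Lambda^{-s/16}$. The Borel--Cantelli lemma finishes the proof.
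\end{proof}

\subsection{Propagation of a sign}

For $s=8^j$, we define
$$
 \epsilon_j=\sign w_2(\ell_s^2t_*,\ell_sx_*),\qquad\xi_j=\sign\int_{I_s}\Big(\int_0^1\chi_s\dd y\Big)\dd W_1,
$$
with $\sign0=1$. The sign $\epsilon_j$ is $\mathcal F_{t_1\ell_s^2}$-measurable. The sign $\xi_j$ is symmetric and depends only on the increments of $W$ in $I_s$.

\begin{proposition}\label{prop.sign}
Almost surely, for all sufficiently large $j$,
\begin{equation}\label{2.tsi}
 \Sigma(w_2)=(\epsilon_j,0)\quad\mbox{on }\WW_{8^j},\qquad\epsilon_{j-1}=\epsilon_j\xi_j.
\end{equation}
\end{proposition}

\begin{proof}
Let $s=8^j$ be so large that $\ell_s^2<\tau$ and that \eqref{2.seed} holds for all seed steps beyond $s$. Set $S=8s$ and $\epsilon=\sign\eta_S$. We follow the steps $k=2s-1,\ldots,s$ in this order. On $\WW_k$, formula \eqref{2.mild} reads
\begin{equation}\label{2.read}
 r_k=\sum_{k'>k,\ k'-k\ {\rm odd}}F_{k'}+1_{\{k\ {\rm odd}\}}Z.
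\end{equation}
There are no amplifying steps in $[2s,8s]$. Three contributions to \eqref{2.read} are negligible on $\WW_k$:
\begin{itemize}
\item By \eqref{2.resp}, the terms $F_{k'}$ with $k'>8s$ add up to at most $C\Lambda^{-18s}$.
\item Since $G\le C\ell_k^{-1}$, the terms $Z_{S'}$ with $S'\ge64s$ add up to at most $C\Lambda^{-100s}$, by \eqref{2.seed}.
\item We have $Z_S(t,x)=\int_0^1G(t-\ell_S^2,x,y)Y_S(y)\dd y$ and $|\pa_yG|\le C\ell_k^{-2}$. Hence \eqref{2.seed} shows that $Z_S$ differs from $\eta_SG(t-\ell_S^2,x,0)$ by at most $C\Lambda^{-19s}$.
\end{itemize}
For large $s$, the total error is at most $\Lambda^{-17s}$. We claim that
\begin{equation}\label{2.ind}
 \epsilon\,r_{2s-1-i}\ge\alpha_i:=\min\{\Lambda^{-15s+16i},\Lambda^{-7/2}\}\quad\mbox{on }\WW_{2s-1-i},\quad i=0,\ldots,s-1.
\end{equation}
For $i=0$, we use $G(t-\ell_S^2,x,0)\ge c\Lambda^{2s-1}$ and $|\eta_S|\ge\Lambda^{-33s/2}$. They give
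$$
 \epsilon\,r_{2s-1}\ge c\Lambda^{-29s/2-1}-\Lambda^{-17s}\ge\alpha_0
$$
for large $s$. Suppose that \eqref{2.ind} holds up to $i$, and let $k=2s-2-i$. By the positivity of the kernels, all non-negligible terms in \eqref{2.read} have the sign $\epsilon$. Keeping only $F_{k+1}$ and using \eqref{2.resp}, we find that
$$
 \epsilon\,r_k\ge c\Lambda^{-3}\min\{\Lambda^{20}\alpha_i,1\}-\Lambda^{-17s}\ge2\alpha_{i+1}-\Lambda^{-17s}\ge\alpha_{i+1}.
$$
This proves \eqref{2.ind}.

For $i=s-1$ and $s\ge64$, we obtain $\epsilon w_2\ge\Lambda^{-7/2}$ on $\WW_s$. Thus $\epsilon_j=\sign\eta_{8^{j+1}}$ and $\Sigma(w_2)=(\epsilon_j,0)$ on $\WW_s$. The last identity implies that $\sign\eta_{8^j}=\epsilon_j\xi_j$. Since the former identity also holds for $j-1$ when $j$ is large, \eqref{2.tsi} follows.
\end{proof}

\subsection{The additional random sign}

Fix $j_0$ such that $I_{8^{j_0}}\subset[0,T]$. By \eqref{2.tsi}, the sequence $\epsilon_j\xi_j\xi_{j-1}\cdots\xi_{j_0}$ is almost surely eventually constant. Its limit $\epsilon_*$ is a measurable function of $(u,W)$.

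\begin{lemma}\label{lem.indep}
It holds that $\E[\epsilon_*\,|\,W]=0$.
\end{lemma}

\begin{proof}
Let $X$ be a bounded function of the increments of $W$ after some time $t_0>0$. If $I_{8^j}\subset(0,t_0)$, then $\xi_j$ is independent of $(\epsilon_j,\xi_{j-1},\ldots,\xi_{j_0},X)$ and has mean zero. Therefore, $\E[X\epsilon_j\xi_j\cdots\xi_{j_0}]=0$, and the limit $j\to\infty$ gives $\E[X\epsilon_*]=0$. Such variables $X$ are dense in $L^1(\sigma(W))$.
\end{proof}

This already excludes strong solutions. The next lemma shows that $\epsilon_*$ is the only randomness not contained in $W$.

\begin{lemma}\label{lem.two}
Let $u$ and $\widetilde u$ be martingale solutions on the same stochastic basis with the same $W$. Then $u=\widetilde u$ almost surely on the event $\{\epsilon_*=\widetilde\epsilon_*\}$.
\end{lemma}

\begin{proof}
On this event, $\epsilon_j=\widetilde\epsilon_j$ for all large $j$. By \eqref{2.tsi}, $Z_s=\widetilde Z_s$ for all large seed steps $s$. Set
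$$
 \delta_k=\sup_{\WW_k}|\varphi(\Lambda^{20}r_k)-\varphi(\Lambda^{20}\widetilde r_k)|\le2
$$
for amplifying $k$ and $\delta_k=0$ otherwise, and let $d_k=\sum_{k'>k}\Lambda^{-3k'}\delta_{k'}$. For large $k$, \eqref{2.resp} and \eqref{2.read} give $\delta_k\le C\Lambda^{20+3k}d_k$. Hence $d_{k-1}\le(1+C\Lambda^{20})d_k$ for amplifying $k$, while $d_{k-1}=d_k$ for all other $k$.

There are fewer than $S/7$ amplifying steps below a seed step $S$, and $d_S\le C\Lambda^{-3S}$. For fixed large $k$, we infer that
$$
 d_k\le C\big((1+C\Lambda^{20})^{1/7}\Lambda^{-3}\big)^S\to0\quad\mbox{as }S\to\infty,
$$
because $20/7<3$. By \eqref{2.mild}, $w=\widetilde w$ on a random time interval of positive length.

For $t\ge t_0>0$, the function $\pa_xb$ is bounded, and the equation for $w$ is semilinear with Lipschitz coefficients. It\^o's formula for $\|w-\widetilde w\|_{L^2}^2$ and Gronwall's lemma show that $w=\widetilde w$ on $[t_0,T]$, almost surely on the event $\{w(t_0)=\widetilde w(t_0)\}\in\mathcal F_{t_0}$. We apply this to all rational $t_0$.
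\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.no} (ii) and (iii)]
Take two martingale solutions, possibly the same one. By Theorem \ref{thm.yw}, we can realize them on one basis with the same $W$ and conditionally independent given $W$. By Lemma \ref{lem.indep}, their conditional laws are $\frac12(P_W^++P_W^-)$ and $\frac12(\widetilde P_W^++\widetilde P_W^-)$, where the superscript indicates conditioning on the value of $\epsilon_*$.

By Lemma \ref{lem.two}, the product measures $P_W^\pm\otimes\widetilde P_W^\pm$ are almost surely concentrated on the diagonal. Thus $P_W^\pm=\widetilde P_W^\pm$ are Dirac measures. The two atoms differ, because they have different values of $\epsilon_*$.
\end{proof}

\section{Existence analysis}\label{sec.ex}

We prove Theorem \ref{thm.ex}.

\subsection{A regular entropy}

The following lemma is a variant of the glued entropy of \cite{BRZ22}.

\begin{lemma}\label{lem.h}
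Let (H2) hold.
\begin{itemize}
\item[(i)] On the $i$th face, $(A(u)z)_i=\alpha_i(u)z_i$ for all $z$, with $\alpha_i(u)\ge c_0$.
\item[(ii)] For small $\delta>0$, the function $h(u)=\sum_{i=1}^{n+1}(u_i+\delta)\log(u_i+\delta)$ satisfies $z\cdot h''(u)A(u)z\ge c|z|^2$ on $\overline\DD$, for some $c>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Multiply (H2) by $u_i$, and let $u$ tend to a relative interior point of the face. This gives $z_i(Az)_i\ge c_0z_i^2$ for all $z$, so the linear form $(Az)_i$ is a multiple of $z_i$. The claim extends to the closed face by continuity.

(ii) Otherwise, there are sequences $\delta\to0$, $u\to u^*$, and $z\to z^*$ such that
$$
 \sum_i\frac{z_i^2}{u_i+\delta}=1,\qquad\sum_i\frac{z_i(A(u)z)_i}{u_i+\delta}\le\frac{c_0}2.
$$
Let $N=\{i:u_i^*=0\}$. Then $z_i^*=0$ for $i\in N$. By (i) and the Lipschitz continuity of $A$, a term with $i\in N$ in the second sum is at least $c_0z_i^2/(u_i+\delta)-C|z_i|$. The remaining terms converge to
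$$
 \sum_{i\notin N}\frac{z_i^*(A(u^*)z^*)_i}{u_i^*}\ge c_0\sum_{i\notin N}\frac{(z_i^*)^2}{u_i^*},
$$
where we used (H2) with $z=z^*$ and $u\to u^*$. So the lower limit of the second sum is at least $c_0$, a contradiction.
\end{proof}

In particular, $A$ is normally elliptic near $\overline\DD$. We compose $A$ with a smooth map from $\R^n$ into a small compact neighborhood of $\overline\DD$ that is the identity on $\overline\DD$. Then $A$ is smooth on $\R^n$ and takes values in a compact set of normally elliptic matrices.

\subsection{Local solutions}

Let $\Phi(t,x,v)$ be the flow from Theorem \ref{thm.flow}, which solves
$$
 {\rm d}\Phi=f(\Phi)\dd t+\sum_l\sigma_l(x,\Phi)\circ{\rm d}W_l,\qquad\Phi(0,x,v)=v.
$$
For $x\in\pa\dom$, the normal derivative of $\Phi$ in $x$ solves a linear homogeneous equation with zero datum, by (H3). Hence it vanishes. We look for $u$ in the form $u=\Phi(t,x,v(t,x))$ and solve, for fixed $\omega$,
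\begin{equation}\label{3.v}
 D_v\Phi\;\pa_tv=\diver(A(u)\na u),\qquad\pa_\nu v=0\mbox{ on }\pa\dom,\qquad v(0)=u^0.
\end{equation}
This system can be written as
\begin{equation}\label{3.nd}
 \pa_tv=a(t,x,v)\Delta v+F(t,x,v,\na v),\qquad a=(D_v\Phi)^{-1}A(\Phi)D_v\Phi,
\end{equation}
where $F$ is a polynomial of degree two in $\na v$. The matrix $a$ is normally elliptic. All coefficients are smooth in $(x,v)$ and H\"older continuous in $t$ with any exponent below $1/2$.

By Theorem \ref{thm.lin} (ii), there is a unique maximal solution $v$ on an interval $[0,T^*)$. Its restriction to $[0,t]$ depends continuously on the restriction of $\Phi$ to $[0,t]$. Thus $T^*$ is a stopping time, and $v$ is adapted to the filtration of $W$. Since $v$ is $C^1$ in time, the It\^o--Wentzell formula shows that $u$ solves \eqref{1.eq}--\eqref{1.bic} on $[0,T^*)$.

\begin{lemma}\label{lem.inv}
Almost surely, $u(t,x)\in\overline\DD$ for $t<T^*$.
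\end{lemma}

\begin{proof}
Let $m=\sum_{i=1}^{n+1}u_i^-$, where $r^-=\max\{-r,0\}$. If $u_i<0$, the point with the coordinates $u_j^+/(1+m)$ lies on the $i$th face, at distance at most $Cm$ from $u$. Since $\sigma_l$ is tangent to this face, $\widetilde f_i=f_i\ge0$ there. By (H3) and Lemma \ref{lem.h} (i), it holds on the set $\{u_i<0\}$ that
$$
 \widetilde f_i\ge-Cm,\qquad\sum_l(\sigma_l)_i^2\le Cm^2,\qquad\na u_i\cdot(A(u)\na u)_i\ge c_0|\na u_i|^2-Cm|\na u||\na u_i|.
$$
By Young's inequality, the drift in It\^o's formula for $X=\sum_i\int_\dom(u_i^-)^4\dd x$ is at most $C(1+\|\na u\|_{L^\infty}^2)X$. We stop before $T^*$, when $\|u\|_{C^1}$ becomes large, and take expectations. Gronwall's lemma gives $X=0$.
\end{proof}

\subsection{Global existence}

\begin{proposition}\label{prop.glob}
If (L) holds, then $T^*=\infty$ almost surely.
\end{proposition}

\begin{proof}
Fix $\omega$ such that Lemma \ref{lem.inv} applies, and suppose that $T^*<\infty$. The constants below depend on $\omega$. The function $v$ is bounded, since $u$ is bounded and $\Phi(t,x,\cdot)$ is the identity outside a ball. By \eqref{3.v},
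$$
 \pa_tv=\diver J+F_1,\qquad|J|\le C(1+|\na v|),\quad|F_1|\le C(1+|\na v|^2).
$$
Assume that $|\na v|\le L$ up to time $t$, where $L\ge1$. We test with a bump function on a ball of radius $(t-s)^{1/2}$ that lies in $\dom$ and is at a comparable distance from $x$. For small $t-s$, this yields
\begin{equation}\label{3.time}
 |v(t,x)-v(s,x)|\le C\big(L(t-s)^{1/2}+L^2(t-s)\big).
\end{equation}

If $\na v$ is bounded on $[0,T^*)$, then $a$ in \eqref{3.nd} is H\"older continuous, and $F$ is bounded. The $W^{1,2}_p$ estimate of Theorem \ref{thm.lin} (i) with large $p$ shows that $\na v\in C^{\alpha/2,\alpha}$. The Schauder estimate then bounds $v$ in $C^{1+\alpha/2,2+\alpha}$ up to $T^*$. This contradicts the maximality of $T^*$.

Hence there are $t_j\to T^*$ and $x_j\to x_\infty\in\overline\dom$ such that
$$
 L_j:=|\na v(t_j,x_j)|=\max_{[0,t_j]\times\overline\dom}|\na v|\to\infty.
$$
The functions $v_j(t,y)=v(t_j+t/L_j^2,x_j+y/L_j)$, $t\le0$, satisfy $|\na v_j|\le|\na v_j(0,0)|=1$. They are equicontinuous by \eqref{3.time}. They solve Neumann problems of the form \eqref{3.nd} with equicontinuous leading coefficients and uniformly bounded $F$.

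Along a subsequence, the rescaled domains converge smoothly to $\R^d$ or to a half-space. By the local $W^{1,2}_p$ estimates, $v_j$ and $\na v_j$ converge locally uniformly up to the boundary, and $\pa_tv_j$ converges weakly. Let $v_\infty$ be the limit, and set $U=\Phi(T^*,x_\infty,v_\infty)$.

The $x$-derivatives of $\Phi$ enter the rescaled equation \eqref{3.v} with a factor $L_j^{-1}$. In the limit, we obtain $\pa_tU=\diver(A(U)\na U)$, with Neumann conditions in the case of a half-space. Furthermore, $U$ takes values in $\overline\DD$, and $\na U(0,0)\ne0$. After an even reflection if necessary, $U$ is a non-constant ancient solution. This contradicts (L).
\end{proof}

\subsection{Uniqueness}

Let $\widetilde u$ be a martingale solution, and let $u$ be the solution constructed above from its Wiener process. We use the relative entropy
$$
 \Psi(\widetilde u,u)=h(\widetilde u)-h(u)-h'(u)\cdot w,\qquad w=\widetilde u-u,
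$$
with $h$ from Lemma \ref{lem.h}, as in the deterministic argument of \cite{GHJ26}. The function $\Psi$ is smooth near $\overline\DD\times\overline\DD$ and comparable to $|w|^2$.

It\^o's formula applies to $\int_\dom\Psi\dd x$. Indeed, we may regularize both solutions by the Neumann heat semigroup, which preserves $\overline\DD$ and converges strongly in $H^1(\dom)$. The diffusion terms contribute the integral of
\begin{align*}
 &-h''(\widetilde u)\na w:A(\widetilde u)\na w-\na w:\big(h''(\widetilde u)A(\widetilde u)-h''(u)A(u)\big)\na u\\
 &-\big(h''(\widetilde u)-h''(u)\big)\na u:A(\widetilde u)\na w\\
 &-\Big(\big(h''(\widetilde u)-h''(u)\big)\na u:A(\widetilde u)\na u-h'''(u)[w,\na u]:A(u)\na u\Big).
\end{align*}
By Lemma \ref{lem.h} and Taylor's formula, this expression is at most
$$
 -c|\na w|^2+C|w||\na w||\na u|+C|w|^2|\na u|^2\le C|w|^2|\na u|^2.
$$

For a vector field $V$ on $\R^n$, let $\widehat V=V(\widetilde u)\cdot\pa_{\widetilde u}+V(u)\cdot\pa_u$. This field is tangent to the diagonal, so it preserves the class of smooth functions that are $O(|w|^2)$. The remaining drift is the integral of $\widehat f\Psi+\frac12\sum_l\widehat\sigma_l^{\,2}\Psi$, which is therefore bounded by $C\int_\dom|w|^2\dd x$.

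We stop when $\|\na u\|_{L^\infty}$ becomes large and take expectations. Gronwall's lemma gives $\widetilde u=u$ up to the stopping time. By Proposition \ref{prop.glob}, these stopping times tend to infinity. This finishes the proof of Theorem \ref{thm.ex}.
\qed

\section{Maxwell--Stefan systems}\label{sec.ms}

We prove Theorem \ref{thm.ms}. For $u\in\DD$, definition \eqref{1.ms} gives
$$
 J'\cdot h_B''(u)M(u)J=\frac12\sum_{i\ne j}\kappa_{ij}u_iu_j\Big(\frac{J_i}{u_i}-\frac{J_j}{u_j}\Big)\Big(\frac{J_i'}{u_i}-\frac{J_j'}{u_j}\Big).
$$
If all $\kappa_{ij}$ are replaced by one, the right-hand side equals $J'\cdot h_B''(u)J$. Thus $M(u)$ is self-adjoint for the inner product given by $h_B''(u)$, with spectrum in $[\kappa_{\min},\kappa_{\max}]$. The spectral bound extends to $\overline\DD$ by continuity. Hence $A=M^{-1}$ is smooth near $\overline\DD$, and (H2) holds with $c_0=1/\kappa_{\max}$.

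For three species, the equations $g_i+g_j=\kappa_{ij}$ always have a real solution. It remains to prove the statements on (L).

\subsection{Ancient solutions}

Let $E(\zeta,r)$ be the mean value of $|u-\bar u|^2$ over $Q_r(\zeta)$, where $\bar u$ is the mean value of $u$ over this cylinder. The next lemma is the usual $\eps$-regularity theory \cite{BRZ22,GiSt82}.

\begin{lemma}\label{lem.eps}
Let (H2) hold. The set of ancient solutions is compact with respect to convergence in $L^2(Q_r)$ for all $r$. Moreover, there is $\eps_0>0$ with the following properties.
\begin{itemize}
\item[(i)] If $E(0,1)\le\eps_0$, then $u$ is H\"older continuous on $\overline{Q_{1/2}}$, and $\na u$ is bounded on $Q_{1/4}$, with bounds independent of $u$.
\item[(ii)] If $E(\zeta,r)\le\eps_0$ for some $\zeta$ and all $r>0$, then $u$ is constant.
\end{itemize}
These statements are uniform under small $C^1$ perturbations of $A$.
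\end{lemma}

\begin{proof}
Let $h$ and $\Psi$ be as in Section \ref{sec.ex}, and let $\bar u\in\overline\DD$. The test function $(h'(u)-h'(\bar u))\phi^2$ gives
\begin{equation}\label{4.cac}
 \frac{\rm d}{{\rm d}t}\int\Psi(u,\bar u)\phi^2\dd x+c\int|\na u|^2\phi^2\dd x\le C\int|u-\bar u|^2|\na\phi|^2\dd x.
\end{equation}
This implies Caccioppoli's inequality, and the compactness follows from the Aubin--Lions lemma.

(i) Suppose that $E_j=E(0,1)\to0$ along a sequence of solutions $u_j$ with mean values $\bar u_j\to\bar u$. By \eqref{4.cac}, a subsequence of $(u_j-\bar u_j)/\sqrt{E_j}$ converges in $L^2(Q_{1/2})$ to a solution of $\pa_tv=A(\bar u)\Delta v$. The excess of $v$ on $Q_\vartheta$ is at most $C\vartheta^2$. Arguing by contradiction, we find $\vartheta,\eps_1>0$ such that $E(\zeta,r)\le\eps_1$ implies $E(\zeta,\vartheta r)\le\frac12E(\zeta,r)$. For small $\eps_0$, this can be iterated at every $\zeta\in\overline{Q_{1/2}}$. Campanato's criterion gives the H\"older bound, and Theorem \ref{thm.lin} (iii) gives the gradient bound.

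(ii) By (i) and scaling, $|\na u|\le C/r$ on $Q_{r/4}(\zeta)$ for all $r$. So $u$ is constant before the time of $\zeta$. Inequality \eqref{4.cac} with $\phi=\exp(-\sqrt{1+|x|^2})$ and Gronwall's lemma show that it stays constant.

The same function $h$ works for all nearby matrices, and the above sequences may solve systems with converging matrices. This gives the uniformity.
\end{proof}

\subsection{Additive frictions}

Let $\kappa_{ij}=g_i+g_j>0$ for $i\ne j$, and set $\bar g=\sum_ig_iu_i$. In this subsection, $u$ and $J$ denote vectors with $n+1$ components. Then $(MJ)_i=(g_i+\bar g)J_i-u_i\,g\cdot J$. Following \cite{Bot26a,Bot26b}, we introduce the polynomials
$$
 q_z(\lambda)=\sum_{i=1}^{n+1}z_i\prod_{j\ne i}(\lambda-g_j),\qquad z\in\R^{n+1}.
$$
The polynomial $q_u$ is monic of degree $n$. Writing $g_i=\lambda-(\lambda-g_i)$ and using $\sum_iJ_i=0$, we find that
\begin{equation}\label{4.q}
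 q_{M(u)J}=(\lambda+\bar g)\,q_J-(g\cdot J)\,q_u.
\end{equation}
Let $\lambda_0$ be a root of $q_u$. If the $g_i$ are distinct, the functional $J\mapsto q_J(\lambda_0)$ is nonzero, and by \eqref{4.q}, it is a left eigenvector of $M(u)$. Therefore,
\begin{equation}\label{4.root}
 \lambda_0+\bar g\in[\kappa_{\min},\kappa_{\max}].
\end{equation}
By continuity, this also holds for repeated $g_i$. In particular, all roots are real.

The case $m=n$ of the following proposition is (L).

\begin{proposition}\label{prop.L}
Let $0\le m\le n$, and let $u$ be an ancient solution such that $q_{u(t,x)}$ is almost everywhere divisible by a fixed real monic polynomial $q^0$ of degree $n-m$. Then $u$ is constant.
\end{proposition}

\begin{proof}
We argue by induction on $m$.

\emph{Step 1: The case $m=0$.} Here, $q_u$ is constant. By a partial fraction decomposition, the sum of the $u_i$ over each group of equal $g_i$ is constant. So $\bar g$ is constant, and so is $u_i$ whenever $g_i$ is not repeated. If $g_i$ is repeated, then $g_i+\bar g=\sum_ju_j(g_i+g_j)\ge\kappa_{\min}$, and the $i$th component of $A(u)\na u$ equals $\na u_i/(g_i+\bar g)$. Thus $u_i$ is a bounded ancient solution to a heat equation and hence constant.

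\emph{Step 2: A scalar equation.} Let $m\ge1$ and $q_u=q^0\widetilde q$. Let $\lambda_*$ be the essential supremum of the largest root of $\widetilde q$, and set $\theta=\widetilde q(\lambda_*)$. Then $\theta$ is an affine function of $u$, $\theta\ge0$, and $\operatorname{ess\,inf}\theta=0$. By \eqref{4.root}, $\lambda_*+\bar g\ge\kappa_{\min}$.

For $J=A(u)\na u$, identity \eqref{4.q} becomes
$$
 (\lambda+\bar g)q_J=q^0\big(\na\widetilde q+(g\cdot J)\widetilde q\,\big).
$$
By \eqref{4.root}, $-\bar g$ is not a root of $q^0$, so $q^0$ divides $q_J$. We divide the equation $\pa_tq_u=\diver q_J$ by $q^0$ and evaluate at $\lambda_*$:
\begin{equation}\label{4.theta}
 \pa_t\theta=\diver(a\na\theta+\theta V),\qquad a=\frac1{\lambda_*+\bar g}\in[c,C],\quad|V|\le C|\na u|.
\end{equation}
The divisibility by $q^0$ and the inequalities $\theta\ge0$ and $\lambda_*+\bar g\ge\kappa_{\min}$ are preserved under translations, parabolic rescalings, and limits of $u$. Hence the same is true of \eqref{4.theta}.

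\emph{Step 3: Propagation of zeros.} We claim that for any of these limits, $\theta=0$ in $Q_{1/4}$ implies $\theta=0$ for all $t<0$. We use Moser's logarithmic test function. Set $\theta_\delta=\log(C/(\theta+\delta))\ge0$. Testing \eqref{4.theta} with $\phi^2/(\theta+\delta)$, where $\phi\in C_c^\infty(\R^d)$, gives
$$
 \frac{\rm d}{{\rm d}t}\int\theta_\delta\phi^2\dd x+c\int|\na\theta_\delta|^2\phi^2\dd x\le C\int\big(|\na\phi|^2+|\na u|^2\phi^2\big)\dd x.
$$
As $\delta\to0$, the quotient $\theta_\delta/|\log\delta|$ converges boundedly to $1_{\{\theta=0\}}$. The inequality shows that its gradient tends to zero in $L^2_{\rm loc}$, and that $\int1_{\{\theta=0\}}\phi^2\dd x$ is nonincreasing in time. So $1_{\{\theta=0\}}$ is a nonincreasing function of $t$ alone, which proves the claim.

\emph{Step 4: Conclusion.} Suppose that $u$ is not constant. Choose Lebesgue points $\zeta_j$ of $u$, with respect to the cylinders $Q_r$, such that $\theta(\zeta_j)\to0$. Then $E(\zeta_j,r)\to0$ as $r\to0$. By Lemma \ref{lem.eps} (ii) and continuity in $r$, there is $r_j>0$ with $E(\zeta_j,r_j)=\eps_0$.

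We rescale $Q_{r_j}(\zeta_j)$ to $Q_1$ and pass to a limit $U$. This ancient solution satisfies $E(0,1)=\eps_0$, so it is not constant. By Lemma \ref{lem.eps} (i), the convergence is uniform on $\overline{Q_{1/2}}$, and $\na U$ is bounded on $Q_{1/4}$. Thus $\theta(U)$ is a nonnegative solution to \eqref{4.theta} in $Q_{1/4}$, with bounded $V$, that vanishes at the origin.

By Theorem \ref{thm.smp} and Step 3, $\theta(U)$ vanishes identically. Hence $q_U$ is divisible by $(\lambda-\lambda_*)q^0$, and $U$ is constant by the induction hypothesis. This is a contradiction.
\end{proof}

\subsection{Nearby frictions}

It remains to show that the set of frictions satisfying (L) is open. Otherwise, there are matrices $A_j\to A$ such that $A$ satisfies (L), while each $A_j$ has a non-constant ancient solution $u_j$. By Lemma \ref{lem.eps} (ii), we can rescale $u_j$ such that $E(0,1)\ge\eps_0$. A subsequence converges to a non-constant ancient solution for $A$, a contradiction. This finishes the proof of Theorem \ref{thm.ms}.
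\qed

\begin{appendix}
\section{Technical results}\label{sec.tech}

The first result is contained in \cite[Chapters 3 and 4]{Kun90}; the variable $x$ is treated as a component with zero coefficients.

\begin{theorem}[Stochastic flows]\label{thm.flow}
Under (H3), the solution $\Phi(t,x,v)$ to the stochastic differential equation in Section \ref{sec.ex} has a modification with the following properties. It is smooth in $(x,v)$. All its derivatives in $(x,v)$ are locally H\"older continuous in $t$ with any exponent below $1/2$. Each map $\Phi(t,x,\cdot)$ is a diffeomorphism of $\R^n$ that equals the identity for $|v|\ge2$.
\end{theorem}

For the next theorem, see \cite{Sol65} and \cite[Chapter VII]{LSU68} for (i), and \cite{Sch96} for (iii). Part (ii) follows from (i) by the contraction principle. In (iii), a constant linear change of the unknowns makes $a$ positive definite on small cylinders.

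\begin{theorem}[Parabolic systems]\label{thm.lin}
Let (H1) hold, let $0<\alpha<1$ and $1<p<\infty$, and let $a$ take values in a compact set of normally elliptic matrices.
\begin{itemize}
\item[(i)] The problem $\pa_tv=a(t,x)\Delta v+F$, $\pa_\nu v=0$, with a compatible datum in $C^{2+\alpha}$, is well posed in $W^{1,2}_p$ if $a$ is uniformly continuous and $F\in L^p$. It is well posed in $C^{1+\alpha/2,2+\alpha}$ if $a,F\in C^{\alpha/2,\alpha}$. The corresponding local estimates hold up to the boundary.
\item[(ii)] If $a(t,x,v)$ and $F(t,x,v,\na v)$ are smooth in all variables except $t$, with all these derivatives of class $C^{\alpha/2}$ in $t$, then the quasilinear problem has a unique maximal solution in $C^{1+\alpha/2,2+\alpha}$. It depends continuously on the coefficients and can be continued as long as this norm is bounded.\item[(iii)] If $a$ is H\"older continuous on $Q_{1/2}$, then weak solutions to $\pa_tv=\diver(a\na v)$ satisfy $\|\na v\|_{L^\infty(Q_{1/4})}\le C\|\na v\|_{L^2(Q_{1/2})}$.
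\end{itemize}
\end{theorem}

The following is a consequence of the Harnack inequality \cite{ArSe67}.

\begin{theorem}[Strong maximum principle]\label{thm.smp}
Let $\theta\ge0$ be continuous on $\overline{Q_r}$ and a weak solution to the scalar equation $\pa_t\theta=\diver(a\na\theta+\theta V)$ in $Q_r$. Assume that $a$, $1/a$, and $V$ are bounded and $a>0$. If $\theta(0,0)=0$, then $\theta=0$ in $Q_r$.
\end{theorem}

The last result is the construction behind the Yamada--Watanabe theorem; see \cite{Kur07}.

\begin{theorem}[Coupling]\label{thm.yw}
Given two martingale solutions with the same deterministic datum, there is a stochastic basis carrying martingale solutions $(u,W)$ and $(\widetilde u,W)$ with the given joint laws such that $u$ and $\widetilde u$ are conditionally independent given $W$.
\end{theorem}
\end{appendix}

\end{document}
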